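# Span-Optimal Regret without Logarithms in Average-Reward Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online learning along a single trajectory of an unknown Markov decision process (MDP) with $S$ states, $A$ actions and optimal bias span at most $H$. The best available regret bounds over $T$ steps exceed the lower bound $\sqrt{HSAT}$ by logarithmic factors. We close this gap. A polynomial-time learner has expected regret $O(\sqrt{HSAT}+HS^2A\log^5(SAT))$, with no dependence on the diameter or on any mixing time. The minimax regret is therefore of order exactly $\sqrt{HSAT}$ once $T$ exceeds $HS^3A$ by a polylogarithmic factor. After a longer polynomial burn-in, the same rate is attained without knowing $H$. The method searches for the optimal gain by testing candidate values, and each test uses a planner that chooses its confidence level state by state.

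## 1 Introduction

Many decision systems run continuously and cannot be reset, so a learner must explore while it is being evaluated. The standard measure of performance is the regret against the optimal long-run average reward. Jaksch et al. (2010) proved a lower bound of order $\sqrt{DSAT}$ for MDPs of diameter $D$. Bartlett and Tewari (2009) showed that regret can instead be controlled by the span $H$ of the optimal bias function, which never exceeds $D$.

Two examples show why this distinction matters. In a lightly loaded queue, filling the buffer takes exponentially long, although draining it is cheap. In a service whose customers drift slowly among equally profitable regimes, the diameter can exceed the planning horizon while the span stays bounded. A guarantee involving the diameter says little in either case.

Zhang and Ji (2019) attained the rate $\sqrt{HSAT}$ up to logarithms. Boone and Zhang (2024) did so efficiently and without knowing $H$, with leading term $\sqrt{HSAT\log(SAT/\delta)}$ at confidence $1-\delta$. Zamir et al. (2026a) reduced the additive term to $\widetilde O(HS^2A)$ for known $H$. These results leave open whether a logarithm is needed in the leading term, and neighboring models point both ways. It can be removed for bandits (Audibert and Bubeck 2009) and for episodic MDPs with step-dependent transitions (Zamir et al. 2026b). Yet an unbounded extra factor is unavoidable for time-homogeneous episodic MDPs with bounded total reward (Chen 2026).

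We show that no extra factor is needed in the average-reward problem. For known $H$, our learner has expected regret $O(\sqrt{HSAT})$ plus an additive term that matches the one of Zamir et al. (2026a) up to logarithms. At confidence $1-\delta$, the leading term is $O(\sqrt{HSAT\log(1/\delta)})$. A second learner attains expected regret $O(\sqrt{HSAT})$ for large $T$ without knowing $H$. To our knowledge, these are the first span-based regret bounds that are optimal up to a universal constant.

Our method draws on several lines of work. Confidence levels that shrink with the sample size come from MOSS (Audibert and Bubeck 2009), and Zamir et al. (2026b) made them variance-dependent. Lee and Oh (2025) showed that bonuses of order $1/n$ suffice if some underestimation is tolerated. Exponential utilities were used for exploration by O'Donoghue (2021), and truncated value iteration by Fruit et al. (2018). Learning with a known target reward was studied for bandits by Bubeck et al. (2013) and Tamatsukuri and Takahashi (2019), and for MDPs by Hajiabolhassan and Ortner (2023). Our outer loop is a noisy binary search in the spirit of Karp and Kleinberg (2007). The new elements are a planner whose confidence level is set by its own value function, and a reduction from unknown to known gain that loses only a constant factor in the leading term.

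Section 2 sets up the model, and Section 3 explains the role of a target reward. Section 4 describes the learners, Section 5 states their guarantees, and Section 6 lists the remaining questions. Proofs are in the Appendix.

## 2 Framework

### 2.1 Average-Reward Markov Decision Processes

The state space $\mathcal S$ has $S$ elements, the action space has $A$ elements, and $K=SA$. Taking action $a$ in state $s$ produces a reward and a next state $(r,s')\in[0,1]\times\mathcal S$ from an unknown law $P_{s,a}$. We write $p_{s,a}$ for the law of $s'$, and $Pf$ for the expectation of $f$ under $P$.

For $H\ge1$, let $\mathcal M_H$ be the class of MDPs that admit a number $g^*$ and a function $h:\mathcal S\to[0,H]$ with
$$
g^*+h(s)=\max_a P_{s,a}[r+h(s')]\qquad\text{for all }s. \tag{1}
$$
Then $g^*\in[0,1]$ is the optimal gain. This class contains every weakly communicating MDP with optimal bias span at most $H$ (Puterman 1994). Let $\pi^*(s)$ attain the maximum in (1). The gap, noise and variance of a pair $(s,a)$ are
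$$
\Delta(s,a)=g^*+h(s)-P_{s,a}[r+h(s')],\qquad Y=r+h(s')-P_{s,a}[r+h(s')],\qquad \sigma^2(s,a)=P_{s,a}Y^2 .
$$
They satisfy $0\le\Delta\le 2H$ and $|Y|\le 2H$.

### 2.2 Online RL

The learner starts at an arbitrary state and generates $s_1,a_1,r_1,s_2,\dots$. Its regret and the minimax regret are
$$
\operatorname{Reg}(T)=\sum_{t=1}^T(g^*-r_t),\qquad 
\mathfrak R(S,A,H,T)=\inf_{\text{learners}}\ \sup_{\mathcal M_H,\ s_1}\mathbb E\operatorname{Reg}(T).
$$
Let $\Delta_t,Y_t,\sigma_t^2,p_t$ refer to step $t$, and let $M_t=\sum_{i\le t}Y_i$, which is a martingale. For every real $g$,
$$
\sum_{i\le t}(g-r_i)=\sum_{i\le t}\Delta_i-t(g^*-g)-M_t+h(s_{t+1})-h(s_1). \tag{2}
$$
We call the left side the *deficit* with respect to $g$.

## 3 A Target Reward Criterion

This section gives intuition only, and no proof relies on it. To avoid logarithms, an optimistic learner must accept that some of its confidence bounds fail. In an episodic problem, these failures are averaged under the fixed occupancy measure of an optimal policy. Without resets, the trajectory can select the failures.

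Consider a ring of states with two actions each. The better action occasionally moves the learner onward, and the worse action stays put. The span is zero, while the diameter can be huge. The learner remains in the first state at which it wrongly abandons the better action. Protecting every state by a common confidence level brings back a factor involving $\log S$.

A learner given an attainable target $g\le g^*$ can recognize such a trap, because the target looks out of reach from there. It can then raise its confidence level at that state alone. We will show that the level needed at each fixed state has bounded moments, which is enough to remove the logarithm. It then remains to find a good target.

## 4 Efficient Online Learning

Throughout, $\iota=\lceil 2+\ln(SAT)\rceil$. For $\theta>0$, the entropic mean of $f$ under $P$ is
$$
\mathcal E_\theta(f;P)=\theta^{-1}\ln Pe^{\theta f}.
$$

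### 4.1 Planning toward a Target

The procedure $\mathrm{Follow}(g,\beta)$ takes a target $g$ and an exploration budget $\beta>0$. It uses only data from its own run. Put
$$
B=\frac{\beta}{S\iota^2},\qquad \kappa=32BS\iota=\frac{32\beta}{\iota},\qquad \theta_k=\frac{2^k}{\beta},
$$
where $k$ ranges over the nonnegative integers with $\theta_k\le 1/(4B)$. This range contains $0$.

For a visited pair, let $n$ be the largest power of two not exceeding its count, and let $\widehat P$ be the empirical law of its first $n$ outcomes. For a *level* $\ell\in\{1,\dots,4\iota\}$, define
$$
Q_\ell v(s,a)=\min_k\Big\{\mathcal E_{\theta_k}\big(r+v(s');\widehat P\big)+\frac{40(\ell+k)}{\theta_k n}\Big\}+\frac{\kappa}{n}-g .
$$
Set $Q_\ell v(s,a)=+\infty$ for unvisited pairs. The planning operator is
$$
\mathcal Tv(s)=\max\Big\{0,\ \max_{a,\ell}\ \min\{B/\ell,\ Q_\ell v(s,a)\}\Big\}. \tag{3}
$$
A higher level thus buys a larger bonus at the price of a lower cap.

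The operator $\mathcal T$ is monotone and takes values in $[0,B]^{\mathcal S}$, so its iterates from the constant function $B$ decrease. Let $W$ be the first iterate with $W\le \mathcal TW+1/T$. It is found within $SBT+1$ iterations. At state $s$, choose $(a(s),\ell(s))$ attaining the inner maximum in $\mathcal TW(s)$, and play $a(s)$. The plan is computed at the start and whenever a count reaches a power of two.

### 4.2 Testing a Target

Let $\lambda$ be a universal integer, specified in Theorem 2. Given a span bound $\bar H$, a variance budget $V\ge1$ and an accuracy $\epsilon\in(0,1]$, set
$$
\beta=V/\epsilon+8\bar HS\iota^3,\qquad L=\lceil K\beta/\epsilon\rceil. \tag{4}
$$
A *test* of $g$ runs $\mathrm{Follow}(g,\beta)$ from the current state. It *rejects* and stops as soon as its own deficit exceeds $\lambda L\epsilon$. It *accepts* if it completes $L$ steps without rejecting. In Section 4.4, a test may also be *interrupted*, in which case it does neither.

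### 4.3 A Rate-Optimal Learning Method

The procedure $\mathrm{Search}$ takes $\bar H$, $V$, an integer $m\ge1$, a center $c_0$ and an accuracy $\epsilon_0\le 1$. Let $\epsilon_j=2^{-j}\epsilon_0$, and let $\beta_j,L_j$ be given by (4). Let $J$ be the largest $j\ge0$ with $mL_j\le T$. If there is no such $j$, play arbitrarily.

A *round* starts from $c_0$ and performs the following stages for $j=0,\dots,J$.

1. Test each target $c_j+i\epsilon_j$, for integers $|i|\le4\lambda$, at accuracy $\epsilon_j$. Repeat each test $m_j=\lambda(m+J-j)$ times.
2. Let $c_{j+1}$ be the largest target accepted in more than half of its tests. If there is none, let $c_{j+1}=c_j$.

Rounds are repeated until time runs out or a test is interrupted.

**Algorithm 1** is $\mathrm{Search}$ with $\bar H=V=H$, $c_0=0$, $\epsilon_0=1$ and no interruptions.

### 4.4 Learning with an Unknown Span

Put $u=T^{1/32}$ and $b=\lceil u^3\rceil$. **Algorithm 2** has two parts.

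1. Run Algorithm 1 with span bound $u$, horizon $T_1=\lfloor\sqrt T\rfloor$ and $m=\max\{1,\lceil2\ln T\rceil\}$. Let $c_0$ be the average reward obtained.
2. For $V=1,2,4,\dots$, run $\mathrm{Search}$ with this $c_0$, $\bar H=u$, $m=1$ and $\epsilon_0=u^{-6}$, until a test is interrupted.

To define interruptions, divide the steps of a test into consecutive blocks $I$ of length $b$. After each step $t$ of the test, compute
$$
X_t=\sum_I\Big(\sum_{i\in I,\ i\le t}(r_i-g)\Big)^2 .
$$
The test is interrupted if $X_t>VL$.

Since $B\le L\le T$ in every test, both algorithms use a number of arithmetic operations, exponentials and logarithms that is polynomial in $S$, $A$ and $T$.

## 5 Theoretical Results

We first bound the cost of following an attainable target, then the errors of a test, and finally the regret. The letter $C$ denotes a universal constant whose value may change between occurrences.

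### 5.1 Technical Assumptions

**Assumption 1.** The MDP belongs to $\mathcal M_H$.

This is our only assumption on the model. In particular, the MDP need not be communicating, and an optimal policy may have many recurrent classes.

### 5.2 Finite Sample Bounds for a Given Target

**Theorem 1.** *There is a universal constant $C_0$ with the following property. Suppose Assumption 1 holds, $g\le g^*$ and $\beta\ge 8HS\iota^3$. Then, from any initial state and for every stopping time $\tau\le T$, $\mathrm{Follow}(g,\beta)$ satisfies*
$$
\mathbb E\sum_{t\le\tau}\Delta_t\le C_0\Big\{(g^*-g)\,\mathbb E\tau+K\beta+\frac1\beta\,\mathbb E\sum_{t\le\tau}\sigma_t^2\Big\}.
$$

**Remark 1.** Logarithms enter only through the lower limit on $\beta$. The variance is that of the learner's own trajectory, which is what makes adaptation to an unknown span possible.

**Theorem 2.** *Let $\lambda=\lceil100C_0\rceil+40$. Suppose Assumption 1 holds, $\bar H\ge H$ and $L\le T$. Consider a test of $g$ whose duration $\tau$ satisfies*
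$$
\mathbb E\sum_{t\le\tau}\sigma_t^2\le 8VL. \tag{5}
$$
*Here and below, expectations and probabilities are conditional on the history before the test.*

*(a) The regret over any initial segment of the test is at most $2L|g-g^*|+(\lambda+1)L\epsilon$.*

*(b) If $g^*-\epsilon\le g\le g^*$, the test rejects with probability at most $1/10$.*

*(c) If $g\ge g^*+2\lambda\epsilon$, the test accepts with probability at most $1/10$.*

### 5.3 Regret Guarantee

**Theorem 3.** *Suppose Assumption 1 holds, and let*
$$
\Gamma_m=\sqrt{mHSAT}+mHS^2A\,\iota^5 .
$$
*For all $T,m\ge1$, Algorithm 1 satisfies $\mathbb E\operatorname{Reg}(T)\le C\Gamma_m$ and $\mathbb P\{\operatorname{Reg}(T)>C\Gamma_m\}\le e^{-m}$.*

**Remark 2.** The choice $m=1$ gives the optimal expected regret. The choice $m=\lceil\ln(1/\delta)\rceil$ gives confidence $1-\delta$, and the leading term still contains no logarithm of $S$, $A$, $H$ or $T$.

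The next bound follows the arguments of Auer et al. (2002) and Jaksch et al. (2010). We include it in order to cover every $H\ge1$.

**Theorem 4.** *If $S\ge3$, $A\ge2$ and $T\ge4HSA$, then $\mathfrak R(S,A,H,T)\ge\sqrt{HSAT}/320$. The bound already holds over the communicating members of $\mathcal M_H$.*

Theorems 3 and 4 together determine the minimax regret.

**Corollary 1.** *If $S\ge3$, $A\ge2$, $H\ge1$ and $T\ge HS^3A\,\iota^{10}$, then*
$$
\tfrac1{320}\sqrt{HSAT}\ \le\ \mathfrak R(S,A,H,T)\ \le\ C\sqrt{HSAT}.
$$

Our last result removes the knowledge of $H$.

**Theorem 5.** *Algorithm 2 uses only $S$, $A$ and $T$. If Assumption 1 holds and $T\ge(HSA)^{32}$, it satisfies $\mathbb E\operatorname{Reg}(T)\le C\sqrt{HSAT}$.*

**Remark 3.** We have not optimized the exponent $32$. Some additional burn-in is necessary when the span is unknown (Zamir et al. 2026a).

## 6 Discussion

We have determined the minimax regret under a bias span bound, up to a universal constant, for all sufficiently long horizons. Three questions remain.

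First, Corollary 1 does not give the exact order for $T$ between $HSA$ and $HS^3A\,\iota^{10}$. Second, the burn-in in Theorem 5 is much longer than the $H^2S^3A$ that Zamir et al. (2026a) obtain when logarithmic factors are allowed. Third, we have not proved a lower bound matching the dependence on $m$ in Theorem 3. Our constants are also large, and the algorithms are designed to establish the rate rather than for practical use.

## Appendix: Technical Proofs

### A.1 Preliminaries

The entropic mean is nondecreasing in $f$ and in $\theta$, and it commutes with adding constants. By the Cauchy–Schwarz inequality,
$$
\mathcal E_\theta(f_1+f_2;P)\le\mathcal E_{2\theta}(f_1;P)+\mathcal E_{2\theta}(f_2;P). \tag{6}
$$
We use the inequalities of Ville, Pinsker and Azuma–Hoeffding, together with three standard facts (Cover and Thomas 2006; Boucheron et al. 2013).

- **(F1)** The empirical law $\hat p$ of $n$ independent draws from a law $p$ on $S$ points satisfies $\mathbb P\{\mathrm{KL}(\hat p\|p)>z\}\le(n+1)^Se^{-nz}$.
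- **(F2)** For probability vectors $q,p$, we have $qf\le \mathrm{KL}(q\|p)+\ln pe^f$.
- **(F3)** If $X\le c$ is centered with variance at most $\nu$, where $c>0$, then for $t>0$,
$$\ln\mathbb Ee^{tX}\le \nu(e^{tc}-1-tc)/c^2\le \nu t(e^{tc}-1)/(2c).$$

We also need a version of the usual total variance argument (Azar et al. 2017). Let $\bar h=H-h$. Since $\Delta_t\ge0$, we have $p_t\bar h\ge\bar h(s_t)-1$, and hence $(p_t\bar h)^2\ge\bar h(s_t)^2-2H$. Using $\sigma_t^2\le 2\operatorname{Var}(r)+2\operatorname{Var}(h(s'))$ and summing gives
$$
\sum_{i\le t}\sigma_i^2\le 5Ht+2H^2+2M'_t,\qquad M'_t=\sum_{i\le t}\big(p_i\bar h^2-\bar h(s_{i+1})^2\big). \tag{7}
$$
Here $M'$ is a martingale with increments bounded by $H^2$.

### A.2 Finite Sample Bound for an Attainable Target

**Proof of Theorem 1.** We use Lemmas 1 and 2, proved below. Attach to each pair an infinite i.i.d. list of outcomes, which is read in order as the pair is played. The hypothesis on $\beta$ says that $H\le B/(8\iota)$.

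*Step 1: a crude event.* Let $\mathcal G_1$ be the event that, for all pairs and all $n\le T$, the first $n$ outcomes satisfy
$$
\mathrm{KL}(\hat p\|p)\le 4S\iota/n,\qquad \widehat PY^2\le2\sigma^2+12H^2\iota/n . \tag{8}
$$
Each inequality fails with probability at most $e^{-3\iota}$. For the first, this follows from (F1). For the second, apply Markov's inequality, using $\mathbb E\exp(Y^2/(4H^2))\le\exp(2\sigma^2/(4H^2))$. Thus $\mathbb P(\mathcal G_1^c)\le1/T$.

*Step 2: a lower bound on every plan.* Fix $\ell\le2\iota$. For a state $x$, let $p_x$ and $\sigma_x$ refer to the pair $(x,\pi^*(x))$. For each $k$, apply Lemma 2 to the list of this pair with $\phi=\theta_k/2$ and $\omega=20(\ell+k)$. Let $\xi_x$ be twice the sum of the resulting variables $\zeta$. Then, for all $n$ and $k$,
$$
\mathcal E_{\theta_k/2}(Y;\widehat P)+\frac{40(\ell+k)}{\theta_kn}\ge\frac{\sigma_x^2}{24\beta}-\xi_x, \tag{9}
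$$
and
$$
\mathbb E\xi_x\le\frac{\sigma_x^2}{\beta}\sum_{k\ge0}2^ke^{-\ell-k}\le\frac{4e^{-\ell}\sigma_x^2}{\beta}.
$$

We now build a function that absorbs the errors $\xi_x$. Put $q_x=\sigma_x^2/(48B\beta)$, and let $\Pi$ be the substochastic matrix with rows $p_x/(1+q_x)$. Define
$$
\eta_x=\frac{\xi_x}{B(1+q_x)},\qquad y=\sum_{i\ge0}\Pi^i\eta,\qquad w_\ell=\min\{B,\ 2B\ln(1+y)\}.
$$
Since $\mathbb E\eta\le192e^{-\ell}(I-\Pi)\mathbf 1$, telescoping gives $\mathbb Ey\le192e^{-\ell}\mathbf 1$. In particular, $y$ is finite almost surely. As $w_\ell\le2By$, Markov's inequality yields
$$
\mathbb P\{w_\ell(s)\ge B/(4\ell)\}\le C\ell e^{-\ell}\qquad\text{for every }s. \tag{10}
$$

Suppose $w_\ell(x)<B$, so that $1+y(x)<2$. The identity $(1+q_x)y(x)=\xi_x/B+p_xy$ gives
$$
\frac{1+p_xy}{1+y(x)}=1+\frac{q_xy(x)-\xi_x/B}{1+y(x)}\le\exp\Big(q_x-\frac{\xi_x}{2B}\Big).
$$
Consequently,
$$
\mathcal E_{1/(2B)}(w_\ell;p_x)\le2B\ln(1+p_xy)\le w_\ell(x)+\frac{\sigma_x^2}{24\beta}-\xi_x. \tag{11}
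$$

Let $v=B/\ell-H+h-w_\ell$ and $f_\ell=\max\{v,0\}$, so that $f_\ell\le B/\ell$. We claim that, on $\mathcal G_1$, every operator used in the run satisfies $\mathcal Tf_\ell\ge f_\ell$.

The claim is immediate at $x$ if $f_\ell(x)=0$ or if $(x,\pi^*(x))$ is unvisited. Otherwise $w_\ell(x)<B$. By (6), Lemma 1 and (8), for every $k$,
$$
\begin{aligned}
\mathcal E_{\theta_k}(r+h-w_\ell;\widehat P)
&\ge\mathcal E_{\theta_k/2}(r+h;\widehat P)-\mathcal E_{1/(4B)}(w_\ell;\hat p)\\
&\ge g^*+h(x)+\mathcal E_{\theta_k/2}(Y;\widehat P)-\mathcal E_{1/(2B)}(w_\ell;p_x)-\kappa/n .
\end{aligned}
$$
Lemma 1 is deterministic, so it applies although $w_\ell$ depends on the data. Combining the last display with (9) and (11),
$$
Q_\ell f_\ell(x,\pi^*(x))\ge Q_\ell v(x,\pi^*(x))\ge v(x)+g^*-g\ge f_\ell(x).
$$
This proves the claim. The iteration starts above $f_\ell$ and is monotone. Hence, on $\mathcal G_1$, every plan satisfies $\mathcal TW\ge f_\ell$.

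*Step 3: the levels.* If $w_\ell(s)<B/(4\ell)$, then $f_\ell(s)>B/(2\ell)$, because $H\le B/(4\ell)$. On $\mathcal G_1$, definition (3) then forces $\mathcal TW(s)>0$ and $\ell(s)<2\ell$ in every plan.

Let $\Lambda_s$ be twice the smallest $\ell\le2\iota$ with $w_\ell(s)<B/(4\ell)$, and let $\Lambda_s=4\iota$ if there is none. Let $\mathcal G$ be the event that $\mathcal G_1$ holds and such an $\ell$ exists for every $s$. By (10),
$$
\mathbb E\Lambda_s^2\le C\quad\text{for every }s,\qquad \mathbb P(\mathcal G^c)\le 1/T+CS\iota e^{-2\iota}\le C/T. \tag{12}
$$
On $\mathcal G$, every plan satisfies $\ell(s)\le\Lambda_s$ and
$$
W(s)\le Q_{\ell(s)}W(s,a(s))+1/T. \tag{13}
$$

*Step 4: a one-step inequality.* Let $W_t$ be the plan in force at time $t$. Define
$$
D_t=W_t+H-h\in[0,2B]^{\mathcal S},\qquad d_t=\mathcal E_{1/B}(D_t;p_t)-D_t(s_t).
$$
Suppose $\mathcal G$ holds and $(s_t,a_t)$ has been visited before. By (6), Lemma 1 and (8),
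$$
\mathcal E_{\theta_k}(r+W_t;\widehat P)\le g^*+h(s_t)-H-\Delta_t+\mathcal E_{2\theta_k}(Y;\widehat P)+\mathcal E_{1/B}(D_t;p_t)+\kappa/n .
$$
Since $e^z\le1+z+z^2$ for $|z|\le1$, (8) also gives
$$
\mathcal E_{2\theta_k}(Y;\widehat P)\le\widehat PY+2\theta_k\widehat PY^2\le|\widehat PY|+4\theta_k\sigma_t^2+\kappa/n .
$$
Substituting in (13), we obtain
$$
\Delta_t\le g^*-g+E_t+1/T+d_t, \tag{14}
$$
where
$$
E_t=|\widehat PY|+\frac1n\min_k\Big\{4\theta_kn\sigma_t^2+\frac{40(\Lambda_{s_t}+k)}{\theta_k}\Big\}+\frac{3\kappa}{n}.
$$
On $\mathcal G^c$, or at the first visit to a pair, (14) holds with $E_t=3B$, because $\Delta_t\le B$ and $d_t\ge-2B$.

Let $\Phi_t=\exp(D_t/B)$, which takes values in $[1,e^2]$. Then
$$
p_t\Phi_t=\Phi_t(s_t)e^{d_t/B}\ge\Phi_t(s_t)(1+d_t/B).
$$
Multiplying (14) by $\Phi_t(s_t)$ and using $\Delta_t\ge0$ gives
$$
\Delta_t\le e^2(g^*-g+E_t+1/T)+B\big(p_t\Phi_t-\Phi_t(s_t)\big).
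$$
Sum over $t\le\tau$ and take expectations. The function $\Phi_t$ is predictable, so we may replace $p_t\Phi_t$ by $\Phi_t(s_{t+1})$. That sum telescopes within each of the at most $2K\iota$ plans. Since $B\iota\le\beta$,
$$
\mathbb E\sum_{t\le\tau}\Delta_t\le C\Big\{(g^*-g)\mathbb E\tau+K\beta+\mathbb E\sum_{t\le\tau}E_t\Big\}. \tag{15}
$$

*Step 5: summing the errors.* By (12), first visits and the event $\mathcal G^c$ contribute at most $CKB$ to $\mathbb E\sum E_t$.

Now fix a pair $(s,a)$ with variance $\sigma^2$. Let $N$ be its count at time $\tau$, and let $\bar N=\mathbb EN$. Each power of two $n\le N$ is used in at most $n$ plays, and there are at most $2\iota$ such powers. The terms $3\kappa/n$ therefore add up to at most $6\kappa\iota\le C\beta$.

For the terms $|\widehat PY|$, let $\Sigma_n$ be the sum of the first $n$ noises in the list. Orthogonality of martingale increments gives $\mathbb E\Sigma_{N\wedge n}^2=\sigma^2\mathbb E(N\wedge n)$. By the Cauchy–Schwarz and Markov inequalities,
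$$
\mathbb E\big[|\Sigma_n|\mathbf 1\{N\ge n\}\big]\le\sigma\sqrt{\min(n,\bar N)\min(1,\bar N/n)}=\sigma\min\{\sqrt n,\ \bar N/\sqrt n\}.
$$
The sum over powers of two is at most $7\sigma\sqrt{\bar N}\le C(\beta+\sigma^2\bar N/\beta)$.

For the remaining term, put $z=\sigma\sqrt n$. We show that
$$
\min_k\{4\theta_kz^2+40(\Lambda_s+k)/\theta_k\}\le4z^2/\beta+C\Lambda_s\sqrt{\beta z}+C\kappa. \tag{16}
$$
If $z>\beta$, take $k=0$. Otherwise take the largest admissible $k$ with $\theta_kz\le1$, so that $4\theta_kz^2\le4z\le4\sqrt{\beta z}$. There are two cases.

- If $k$ is the largest admissible index, then $1/\theta_k<8B$ and $\Lambda_s+k\le C\iota$. Hence $(\Lambda_s+k)/\theta_k\le C\kappa$.
- Otherwise $1/\theta_k<2z$. Since $1+k\le2\sqrt{\theta_k\beta}$, we get $(\Lambda_s+k)/\theta_k\le2\Lambda_s\sqrt{\beta/\theta_k}\le3\Lambda_s\sqrt{\beta z}$.

This proves (16). Summing it over powers of two $n\le N$ and applying Young's inequality gives at most
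$$
8N\sigma^2/\beta+C\Lambda_s\beta^{1/2}(N\sigma^2)^{1/4}+C\beta\ \le\ C\big(N\sigma^2/\beta+\Lambda_s^{4/3}\beta\big).
$$
The state $s$ is fixed, so (12) bounds $\mathbb E\Lambda_s^{4/3}$. Adding over all pairs,
$$
\mathbb E\sum_{t\le\tau}E_t\le C\Big(K\beta+\beta^{-1}\mathbb E\sum_{t\le\tau}\sigma_t^2\Big).
$$
Together with (15), this proves the theorem. ∎

**Lemma 1.** *For probability vectors $q,p$ and a function $f$ with $\theta(\max f-\min f)\le1$,*
$$
\mathcal E_\theta(f;q)\le\mathcal E_{2\theta}(f;p)+2\,\mathrm{KL}(q\|p)/\theta .
$$

**Proof of Lemma 1.** Let $y=\exp\{\theta(f-\mathcal E_{2\theta}(f;p))\}-1$, which lies in $[-1,e-1]$. Since $p[(1+y)^2]=1$, we have $pe^{y/2}\le p[1+y/2+y^2/4]=1$. By (F2), $qy\le2\,\mathrm{KL}(q\|p)$. Finally,
$$\theta\{\mathcal E_\theta(f;q)-\mathcal E_{2\theta}(f;p)\}=\ln(1+qy)\le qy. \qquad ∎$$

**Lemma 2.** *Let $Y_1,Y_2,\dots$ be i.i.d. and centered, with variance $\sigma^2$ and empirical laws $\widehat P_n$. Let $\phi>0$ satisfy $|\phi Y_1|\le1$ almost surely, and let $\omega\ge8$. There is a random variable $\zeta\ge0$ with $\mathbb E\zeta\le\phi\sigma^2e^{-\omega/20}$ such that, for all $n$,*
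$$
\mathcal E_\phi(Y;\widehat P_n)+\frac{\omega}{\phi n}\ge\frac{\phi\sigma^2}{12}-2\zeta .
$$

**Proof of Lemma 2.** We may assume $\sigma>0$. Let $U_i=(e^{\phi Y_i}-1)/\phi$, with mean $\mu$ and sample means $\bar U_n$. On $[-1,1]$, we have $z^2/3\le e^z-1-z\le z^2$ and $(e^z-1)^2\le3z^2$. Hence
$$
\mu\ge\phi\sigma^2/3,\qquad \operatorname{Var}U_i\le3\sigma^2,\qquad \mu-U_i\le2/\phi .
$$
Define
$$
\zeta=\sup_n\Big(\frac\mu2-\bar U_n-\frac{\omega}{2\phi n}\Big)_+ .
$$
Given $z>0$, choose $t>0$ with $e^{2t/\phi}=\frac{11}9+\frac{4z}{3\phi\sigma^2}$. By (F3),
$$
\ln\mathbb Ee^{t(\mu-U_1)}\le t(\phi\sigma^2/6+z)\le t(\mu/2+z).
$$
Thus $\exp\{t\sum_{i\le n}(\mu/2-z-U_i)\}$ is a supermartingale, and Ville's inequality gives
$$
\mathbb P(\zeta>z)\le e^{-t\omega/(2\phi)}=\Big(\frac{11}9+\frac{4z}{3\phi\sigma^2}\Big)^{-\omega/4}.
$$
Integrating over $z$,
$$
\mathbb E\zeta\le\frac{3\phi\sigma^2}{4}\cdot\frac{(11/9)^{1-\omega/4}}{\omega/4-1}\le\phi\sigma^2e^{-\omega/20}.
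$$

The function $\psi(z)=\min\{z/2,2z\}$ is increasing, positively homogeneous and superadditive. It satisfies $\ln(1+z)\ge\psi(z)$ on $[e^{-1}-1,e-1]$. Therefore
$$
\mathcal E_\phi(Y;\widehat P_n)=\phi^{-1}\ln(1+\phi\bar U_n)\ge\psi(\bar U_n)\ge\frac\mu4-\frac{\omega}{\phi n}-2\zeta. \qquad ∎
$$

### A.3 Error Probabilities of a Test

**Proof of Theorem 2.** Before the last step of the test, the deficit is at most $\lambda L\epsilon$. The last step adds at most $1+|g-g^*|$. The regret over $t$ steps is the deficit plus $t(g^*-g)$. Since $L\epsilon\ge1$, part (a) follows.

By (4), we have $K\beta\le L\epsilon$, $V/\beta\le\epsilon$, $V\le L\epsilon^2$ and $H\le L\epsilon$. Hence (5) gives
$$
\mathbb E(|M_\tau|+H)\le\sqrt{8VL}+H\le4L\epsilon .
$$

In case (b), Theorem 1 gives $\mathbb E\sum_{t\le\tau}\Delta_t\le10C_0L\epsilon$. By (2), rejection implies $\sum_{t\le\tau}\Delta_t+|M_\tau|+H>\lambda L\epsilon$. By Markov's inequality, its probability is at most $(10C_0+4)/\lambda\le1/10$.

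In case (c), acceptance and (2) imply $|M_\tau|+H\ge\lambda L\epsilon$. This has probability at most $4/\lambda\le1/10$. ∎

### A.4 Regret Bound for a Known Span

**Proof of Theorem 3.** If $mL_0>T$, then $\operatorname{Reg}(T)\le T\le CmHS^2A\iota^3$. Otherwise, (7) and $L\ge H$ show that every test satisfies (5) with $V=H$. The result then follows from Lemma 3. ∎

**Lemma 3.** *Suppose Assumption 1 holds, $\bar H\ge H$, $|c_0-g^*|\le\epsilon_0$, $mL_0\le T$, and every test satisfies (5). Let*
$$
\Gamma=\sqrt{mKVT}+m\bar HS^2A\iota^5 .
$$
*There is a random variable $G\ge0$ that bounds the regret of $\mathrm{Search}$ over every initial segment of at most $T$ steps. It satisfies $\mathbb EG\le C\Gamma$ and $\mathbb P(G>C\Gamma)\le e^{-m}$.*

**Proof of Lemma 3.** For the analysis, let the interaction continue beyond time $T$. Condition on the history before a round.

Call $c_j$ *accurate* if $|c_j-g^*|\le4\lambda\epsilon_j$. In that case, stage $j$ has a target in $(g^*-\epsilon_j,g^*]$. Say that such a stage *errs* if this target is rejected at least $m_j/2$ times, or if some target $g\ge g^*+2\lambda\epsilon_j$ is accepted more than $m_j/2$ times. If the stage is completed without error, then
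$$
|c_{j+1}-g^*|\le2\lambda\epsilon_j=4\lambda\epsilon_{j+1},
$$
so $c_{j+1}$ is accurate.

Let $F$ be the first stage that errs, with $F=\infty$ if none does. By Theorem 2, the Azuma–Hoeffding inequality and $\lambda\ge40$,
$$
\mathbb P(F=j)\le(8\lambda+1)e^{-0.32m_j}\le e^{-2(m+J-j)}.
$$
It follows that
$$
\mathbb P(F<\infty)\le e^{-m},\qquad 
\mathbb E\,\epsilon_{\min(j,F)}\le\epsilon_j\sum_{i\ge0}(2/e^2)^i\le2\epsilon_j .
$$

The center moves by at most $4\lambda\epsilon_i$ at stage $i$. Every target at stage $j$ is therefore within $12\lambda\epsilon_{\min(j,F)}$ of $g^*$. By Theorem 2(a), the regret over any initial segment of the round is at most
$$
G'=C\sum_{j\le J}m_jL_j\epsilon_{\min(j,F)} .
$$
From $mL_J\le T$ we get $mKV/\epsilon_J\le\sqrt{mKVT}$ and $J\le\iota$. Since $L_j\epsilon_j\le2K\beta_j$,
$$
\sum_{j\le J}m_jL_j\epsilon_j\le C\sum_{j\le J}(m+J-j)\Big(2^{j-J}\frac{KV}{\epsilon_J}+K\bar HS\iota^3\Big)\le C\Gamma .
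$$
Thus $\mathbb EG'\le C\Gamma$, and $G'\le C\Gamma$ when $F=\infty$.

Finally, $T<mL_{J+1}\le4mL_J$. A round with no error either is interrupted or contains more than $m_J/2\ge4m$ accepted tests of length $L_J$. In both cases, no later round begins within $T$ steps.

Let $G$ be the sum of $G'$ over the rounds up to the first one with no error. Round $i$ is included with probability at most $e^{-m(i-1)}$, and this event is determined before the round starts. Both claims follow. ∎

### A.5 The Lower Bound

**Proof of Theorem 4.** Take $d=S-2$ context states and two states $+$ and $-$. Put
$$
n=\lfloor T/(4dH)\rfloor\ge A,\qquad \gamma=\tfrac18\sqrt{A/n}.
$$
Each context $x$ has a hidden action $a_x$, chosen independently and uniformly. At $x$, the reward is $1/2$. The next state is $+$ with probability $1/2+\gamma\mathbf 1\{a=a_x\}$, and is $-$ otherwise. The states $+$ and $-$ pay $1$ and $0$. Under every action, each moves to a uniform context with probability $1/H$ and otherwise stays.

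This MDP is communicating. Equation (1) holds with
$$
g^*=\frac12+\frac{H\gamma}{H+1},\qquad h(-)=0,\qquad h(x)=Hg^*,\qquad h(+)=H.
$$
Every wrong action at a context has gap $\gamma H$. Start at $-$, so that (2) gives $\mathbb E\operatorname{Reg}(T)\ge\mathbb E\sum_t\Delta_t$.

The times and identities of the context visits are independent of the hidden actions and do not depend on the learner's choices. The $n$th visit to $x$ has expected time $nd(H+1)\le T/2$. It therefore occurs by time $T$ with probability at least $1/2$.

Condition on a schedule of visits for which this happens, and on the hidden actions of the other contexts. Let $N_a$ count the plays of $a$ in the first $n$ visits to $x$. Let $\mathbb E_a$ refer to $a_x=a$, and let $\mathbb E_0$ refer to the model with no favored action at $x$.

The divergence from $\mathrm{Bernoulli}(1/2)$ to $\mathrm{Bernoulli}(1/2+\gamma)$ is at most $4\gamma^2$. The chain rule and Pinsker's inequality give $\mathbb E_aN_a\le\mathbb E_0N_a+n\gamma\sqrt{2\mathbb E_0N_a}$. Averaging over $a$,
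$$
\frac1A\sum_a\mathbb E_aN_a\le \frac nA+n\gamma\sqrt{2n/A}\le\frac{3n}4 .
$$
Each context thus contributes at least $n\gamma H/8$ to the expected regret. Since $n\ge T/(8dH)$ and $d\ge S/3$, the total is at least
$$
\frac{dH\sqrt{An}}{64}\ge\frac{\sqrt{HSAT}}{320}. \qquad ∎
$$

### A.6 Regret Bound for an Unknown Span

**Proof of Theorem 5.** By hypothesis, $HSA\le u$. Since $\operatorname{Reg}(T)\le T$, we may assume that $T$ exceeds a large universal constant.

*Step 1: the initial center.* The first part of Algorithm 2 has regret at most $\sqrt T$. By Theorem 3, with probability at least $1-T^{-2}$,
$$
\operatorname{Reg}(T_1)\le C\big(u^9\sqrt{\ln T}+u^3\iota^5\ln T\big)\le u^{10}/2 .
$$
By (2) and the Azuma–Hoeffding inequality, $\operatorname{Reg}(T_1)\ge-|M_{T_1}|-H\ge-u^{10}/2$ with probability at least $1-T^{-2}$. Since $T_1\ge u^{16}/2$, we have $|c_0-g^*|\le\epsilon_0$ except with probability $2T^{-2}$.

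Condition on a history with this property. Every later test then has $|g-g^*|\le12\lambda u^{-6}$ and $u^{12}\le L\le T$.

*Step 2: the statistic $X_t$ tracks the variance.* Fix a test, count time from its start, and define
$$
Z_t=\sum_I\Big(\sum_{i\in I,\ i\le t}Y_i\Big)^2,\qquad \mathcal V_t=\sum_{i\le t}\sigma_i^2 .
$$
The processes $M_t$, $M'_t$ and $Z_t-\mathcal V_t$ are martingales. Their increments are bounded by $2u$, $u^2$ and $8u^2b$, respectively. By the maximal Azuma–Hoeffding inequality, each stays within $\sqrt{8L\ln T}$ times its increment bound, except with total probability at most $T^{-3}$.

Call the test *regular* on this event. In a regular test, for all $t\le\tau$,
$$
|M_t|\le CLu^{-5}\sqrt{\ln T},\qquad |M'_t|\le L,\qquad |Z_t-\mathcal V_t|\le L .
$$
The deficit never exceeds $\lambda L\epsilon_0+2$, so (2) gives $\sum_{i\le t}\Delta_i\le CLu^{-5}\sqrt{\ln T}$.

Apply (2) within each block. The gaps in one block sum to at most $2ub$, and there are at most $2L/b$ blocks. The Euclidean triangle inequality therefore yields
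$$
\big(\sqrt{X_t}-\sqrt{Z_t}\big)^2\le C\Big\{\frac Lb\big(b^2(g-g^*)^2+H^2\big)+ub\sum_{i\le t}\Delta_i\Big\}\le CLu^{-1}\sqrt{\ln T}\le L .
$$
Thus, in a regular test,
$$
\mathcal V_t\le2X_t+3L,\qquad X_t\le2\mathcal V_t+4L . \tag{17}
$$

*Step 3: conclusion.* Since $|r_i-g|\le2$, one step changes $X_t$ by at most $8b\le L$. The interruption rule therefore gives $X_\tau\le(V+1)L$. By (17), $\mathcal V_\tau\le7VL$ in a regular test. Irregular tests add at most $4u^2LT^{-3}\le L$ to $\mathbb E\mathcal V_\tau$. Hence (5) holds for every value of $V$, including those below $H$.

Conversely, (7) gives $\mathcal V_t\le9HL$ in a regular test, and then (17) gives $X_t\le22HL$. A regular test is therefore never interrupted once $V\ge22H$.

At most $T$ tests begin by time $T$, so all of them are regular except with probability $T^{-2}$. On that event, only values $V<44H$ occur. For these values, $L_0\le Cu^{14}\le T$, and Lemma 3 applies conditionally on the start of each call to $\mathrm{Search}$. Summing its nonnegative bounds over powers of two,
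$$
\mathbb E\operatorname{Reg}(T)\le\sqrt T+C\sum_{V<44H}\big(\sqrt{KVT}+u^3\iota^5\big)+3T\cdot T^{-2}\le C\sqrt{HSAT}. \qquad ∎
$$
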